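\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{multirow}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}

\title{Optimal 2-spanners for points in planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Given a set $S$ of $n$ points on a polyhedral terrain, in a polygonal domain, or in an edge-weighted planar graph, a $t$-spanner is a graph with vertex set $S$ that preserves the shortest-path distances up to a factor of $t$.
It is known that $\Omega(n^2)$ edges may be needed for $t<2$, that $O(n)$ edges suffice for every fixed $t>2$, and that $\Omega(n\log n)$ edges may be needed for $t=2$.
This paper settles the case $t=2$: there is always a 2-spanner with at most $6n\ln n$ edges, and paths of two edges achieve the stretch.
The construction extends to minor-free graphs and to weighted points, and gives tight bounds for vertex faults and for graphs of higher genus.
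It also shows that any $n$ points in $\mathbb{R}^2$ have an increasing-chord graph with $O(n\log n)$ edges, where the previous bound was $O(n^2\log\log n/\log n)$.
All the upper bounds come from counting candidate pairs, a notion adapted from range closest-pair search.
\end{abstract}

\section{Introduction}
Spanners are sparse networks that approximate a metric, and they are a basic tool in network design and geometric algorithms.
Let $S$ be a set of $n$ points in a metric space with distance $d$.
A \textit{$t$-spanner} of $S$ is a graph on $S$, with each edge $ab$ given the length $d(a,b)$, in which any two points $a,b$ are joined by a path of length at most $t\cdot d(a,b)$.
The number $t$ is the \textit{stretch}.
We study the case where $S$ lies in a \textit{planar domain}, that is, a polyhedral terrain, a polygon with holes, or an edge-weighted planar graph, and $d$ is the shortest-path distance.
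The size of the spanner should depend on $n$ only, however complicated the domain is.

Two features make the problem hard.
First, planar domains are not doubling, so the packing arguments behind Euclidean spanners are unavailable.
Second, the spanner may not use Steiner points.
If $S$ is the set of leaves of a star with unit edges, then every stretch below 2 requires the complete graph.
Thus 2 is the smallest stretch at which a sparse spanner can be hoped for.
At this threshold there is no room for the rounding on which the known constructions rely.

Spanners in planar domains have been studied over the past decade \cite{AAHZ,ABR,BI,BKKLLPT}.
The case of stretch exactly 2 has remained open, and in this paper we determine its complexity.

\subsection{Our contributions, techniques, and related work} \label{sec-contribution}
General background on geometric spanners can be found in \cite{NS}.
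Table~\ref{tab-results} compares the earlier bounds with ours.
The notation $O_\varepsilon$ hides factors that tend to infinity as $\varepsilon\to0$.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Problem & Source & Stretch & Size \\
\hline
\multirow{4}{*}{Spanner}
 & \cite{ABR} & $2+\varepsilon$ & $O_\varepsilon(n\log n)$ \\ \cline{2-4}
 & \cite{BKKLLPT} & $2+\varepsilon$ & $O_\varepsilon(n)$ \\ \cline{2-4}
 & \cite{BKKLLPT} & $2$ & $\Omega(n\log n)$ \\ \cline{2-4}
 & \textbf{Theorem~\ref{thm-main}} & \boldmath $2$ & \boldmath $O(n\log n)$ \\
\hline
\multirow{2}{*}{Spanner with $f$ faults}
 & \cite{BI} (terrains) & $4+\varepsilon$ & $O_\varepsilon(fn\log n)$ \\ \cline{2-4}
 & \textbf{Theorem~\ref{thm-tight}} & \boldmath $2$ & \boldmath $\Theta(fn\log(n/f))$ \\
\hline
\multirow{2}{*}{Non-Steiner tree cover}
 & \cite{BKKLLPT} (tree metrics only) & $2$ & $\Theta(\log n)$ trees \\ \cline{2-4}
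 & \textbf{Theorem~\ref{thm-cover}} & \boldmath $2$ & \boldmath $O(\log^2 n)$ \textbf{trees} \\
\hline
\multirow{2}{*}{Increasing-chord graph}
 & \cite{LM} & $\sqrt2$ & $O(n^2\log\log n/\log n)$ \\ \cline{2-4}
 & \textbf{Theorem~\ref{thm-chord}} & \boldmath $\sqrt2$ & \boldmath $O(n\log n)$ \\
\hline
\end{tabular}
\caption{Earlier and new bounds. The first three problems concern planar domains and the last concerns the Euclidean plane.}
\label{tab-results}
\end{table}

\noindent
$\bullet$ \textbf{Related work.}
Abam et al.~\cite{AAHZ} constructed spanners in polygonal domains and showed that stretch below 2 may need $\Omega(n^2)$ edges.
Abam, de Berg and Rezaei Seraji \cite{ABR} obtained stretch $2+\varepsilon$ with $O_\varepsilon(n\log n)$ edges on every terrain.
This left two questions: whether the size can be made linear, and whether the stretch can be lowered to 2.
The closest work to ours is that of Bhore et al.~\cite{BKKLLPT}.
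They achieved linear size for stretch $2+\varepsilon$ and proved that stretch 2 requires $\Omega(n\log n)$ edges.
For tree metrics their tree covers match this lower bound.
We know of no earlier subquadratic upper bound for stretch 2 in general planar domains.

The same threshold occurs for additively weighted points, where stretch $2+\varepsilon$ was obtained in \cite{ABFGS}.
Fault-tolerant spanners for weighted points in polygons and on terrains were given in \cite{BI}, with stretch bounded away from 2.

In the Euclidean plane, Alamdari et al.~\cite{ACGLP} and Dehkordi, Frati and Gudmundsson \cite{DFG} sought sparse graphs with self-approaching or increasing-chord paths between all pairs.
Both obtained linear size by adding Steiner points.
Without Steiner points, $O(n\log n)$ edges were shown to suffice in convex position \cite{DFG}.
For general point sets, the best bound we know of is the $O(n^2\log\log n/\log n)$ bound of Lubiw and Mondal \cite{LM}.
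\smallskip

\noindent
$\bullet$ \textbf{Our contributions.}
Our main result is a 2-spanner with $O(n\log n)$ edges in every planar domain.
Its stretch and size are both optimal.
The result holds for weighted points and in all graphs that exclude a fixed minor.
We then determine the optimal size, up to a constant factor, as a function of $n$, the number of vertex faults, and the genus.
The lower bound proved for this purpose shows that $\Theta(n\log n)$ remains the right answer for stretch $2+O(1/\log n)$.

We give two further applications, which are tight only up to a logarithmic factor.
One is a tree cover of stretch 2 with $O(\log^2 n)$ trees.
The other is an increasing-chord graph with $O(n\log n)$ edges.
The latter is optimal if the paths must have at most two edges, but we do not know whether longer paths allow linear size.
\smallskip

\noindent
$\bullet$ \textbf{Our techniques.}
We adapt a notion from the approach of Xue, Li, Rahul and Janardan \cite{XLRJ} to range closest-pair search.
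They keep only the \textit{candidate pairs}, those that answer some range query.
For halfplanes there are few of these because they form a planar graph, a fact from \cite{ACFS}.
For random data, they bound the probability that a given pair is a candidate by conditioning and by the symmetry of random ranks.

We use analogous pairs to build a network.
The ranges are the balls centered at midpoints of shortest paths.
A query specifies a ball and a point in it, and the answer pairs this point with the \textit{first} point of the ball in a fixed ordering of $S$.
The spanner consists of all the candidate pairs.
Planarity and randomness now act together.
The point locations are arbitrary, but the ordering is random, and each candidate pair is an edge of a planar graph defined by the pair and a prefix of the ordering.

Several ingredients have earlier sources.
The sampling analysis is in the style of Clarkson and Shor \cite{CS}.
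First points of balls in a random ordering form the least-element lists of Cohen \cite{Cohen}, and were recently used for online hitting sets of disks \cite{ZCZ}.
Bousquet et al.~\cite{BCEJLMP} used minors and sampling to bound the density of systems of balls, and Lemma~\ref{lem-minor} is an argument of that kind.
Chan and Huang \cite{CH} obtained 2-hop spanners with $O(n\log n)$ edges for intersection graphs of disks by a related use of shallow cuttings.
The new step is to apply these tools to midpoint balls, which removes all rounding from the construction.
\smallskip

\noindent
$\bullet$ \textbf{Organization.}
Section~\ref{sec-notation} fixes the terminology.
The main result is proved in Section~\ref{sec-main}.
Sections~\ref{sec-fault}, \ref{sec-cover} and~\ref{sec-chord} treat faults and genus, tree covers, and increasing-chord graphs.
Section~\ref{sec-conclusion} lists open questions.
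Two auxiliary proofs appear in Appendix~\ref{appx}.

\subsection{Notations and Preliminaries} \label{sec-notation}
We assume $n\ge2$ throughout.
\smallskip

\noindent
$\bullet$ \textbf{Host graphs.}
A \textit{host} is a finite connected graph $G$ with positive edge lengths, together with a set $S\subseteq V(G)$ of $n$ \textit{terminals}.
We regard each edge as an interval, so the shortest-path distance $d$ is also defined for points inside edges.
For any point $x$ of $G$ and $\rho\ge0$, the \textit{ball} $B(x,\rho)$ is the set $\{a\in S: d(x,a)\le\rho\}$.
Note that balls contain only terminals.
\smallskip

\noindent
$\bullet$ \textbf{Sparse hosts.}
For $\delta\ge1$ and $\gamma\ge0$, a host is \textit{$(\delta,\gamma)$-sparse} if every simple minor of it with $v$ vertices has at most $\delta v+\gamma$ edges.
By Euler's formula, planar graphs are $(3,0)$-sparse and graphs of Euler genus $g$ are $(3,3g)$-sparse.
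Graphs with no $K_h$ minor are $(O(h\sqrt{\log h}),0)$-sparse \cite{Kostochka,Thomason}.
\smallskip

\noindent
$\bullet$ \textbf{Spanners.}
A $t$-spanner is \textit{two-hop} if its stretch is achieved by paths of at most two edges.
A graph $H$ on $S$ is an \textit{$f$-fault-tolerant} (two-hop) $t$-spanner if $H-F$ is a (two-hop) $t$-spanner of $S\setminus F$ for every $F\subseteq S$ with $|F|\le f$.
Faults do not change $d$.
We write $k=f+1$.
\smallskip

\noindent
$\bullet$ \textbf{Range spaces.}
Let $\mathcal{X}$ be a family of subsets of $S$, called \textit{ranges}.
For $T\subseteq S$, a pair $\{a,b\}\subseteq T$ is \textit{isolated in $T$} if $X\cap T=\{a,b\}$ for some $X\in\mathcal{X}$.
The family $\mathcal{X}$ is \textit{$(\delta,\gamma)$-sparse} if every $T\subseteq S$ has at most $\delta|T|+\gamma$ isolated pairs.
\smallskip

\noindent
$\bullet$ \textbf{Candidate pairs.}
Let $\pi=(a_1,\dots,a_n)$ be an ordering of $S$.
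For $i<j$, the pair $\{a_i,a_j\}$ is a \textit{$k$-candidate pair} if some range contains $a_i$, $a_j$, and at most $k-1$ of the points $a_1,\dots,a_{i-1}$.
We denote by $\varPhi_k(\pi,\mathcal{X})$ the set of these pairs, and also the graph on $S$ that they form.
\smallskip

\noindent
All our paths come from the following property.

\begin{lemma} \label{lem-star}
Let $X\in\mathcal{X}$ and $|F|\le k-1$, and let $z$ be the first point of $X\setminus F$ in $\pi$.
Then $z$ is adjacent in $\varPhi_k(\pi,\mathcal{X})$ to every other point of $X\setminus F$.
\end{lemma}
\textit{Proof.}
The other points of $X\setminus F$ come after $z$.
The points of $X$ before $z$ belong to $F$, so there are at most $k-1$ of them.
\hfill $\Box$

\section{Planar and minor-free domains} \label{sec-main}
We first consider a host graph $G$, and turn to geometric domains at the end of the section.
For each pair $\{a,b\}$ of terminals, fix a shortest path between them and let $x_{ab}$ be its midpoint.
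The \textit{midpoint ball} of the pair is
\begin{equation*}
M_{ab}=B\bigl(x_{ab},\,d(a,b)/2\bigr).
\end{equation*}
It contains $a$ and $b$.
Let $\mathcal{M}$ be the family of all midpoint balls.
Our spanner is $\varPhi_1(\pi,\mathcal{M})$ for a suitable ordering $\pi$.
Its stretch bound holds for every ordering, and we prove it for general $k$ for later use.

\begin{lemma} \label{lem-stretch}
For every $\pi$, the graph $\varPhi_k(\pi,\mathcal{M})$ is a $(k-1)$-fault-tolerant two-hop $2$-spanner of $S$.
\end{lemma}
\textit{Proof.}
Let $|F|\le k-1$, let $a,b\in S\setminus F$ be distinct, and let $z$ be the first point of $M_{ab}\setminus F$.
If $z\in\{a,b\}$, then $ab$ is an edge by Lemma~\ref{lem-star}.
Otherwise $az$ and $zb$ are edges by the same lemma.
We have
\begin{equation*}
d(a,z)\le d(a,x_{ab})+d(x_{ab},z)\le d(a,b),
\end{equation*}
and likewise $d(z,b)\le d(a,b)$.
\hfill $\Box$
\medskip

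\noindent
It remains to count the candidate pairs.
The structure of the host enters only through the next lemma.

\begin{lemma} \label{lem-minor}
For every nonempty $T\subseteq S$, the pairs isolated in $T$ by balls form a minor of $G$.
In particular, if $G$ is $(\delta,\gamma)$-sparse, then so is $\mathcal{M}$.
\end{lemma}
\textit{Proof.}
Assign each vertex of $G$ to its nearest point of $T$, breaking ties by a fixed order on $T$.
Let $V_c$ be the set of vertices assigned to $c\in T$.
Since lengths are positive, $c\in V_c$.

Each $V_c$ induces a connected subgraph.
To see this, let $y\in V_c$ and let $y'$ be a vertex on a shortest path from $y$ to $c$.
Suppose $c'\in T\setminus\{c\}$ satisfies $d(y',c')\le d(y',c)$.
Then
\begin{equation*}
d(y,c')\le d(y,y')+d(y',c')\le d(y,y')+d(y',c)=d(y,c).
\end{equation*}
As $y\in V_c$, equality holds throughout and $c$ wins ties against $c'$.
Hence $y'\in V_c$.

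Now suppose $B(x,\rho)\cap T=\{a,b\}$.
Let $y$ be a vertex on a shortest path from $x$ to $a$.
Every $c\in T\setminus\{a,b\}$ satisfies
\begin{equation*}
d(y,c)\ge d(x,c)-d(x,y)>\rho-d(x,y)\ge d(x,a)-d(x,y)=d(y,a).
\end{equation*}
So $y\in V_a\cup V_b$, and the same holds on a shortest path from $x$ to $b$.
The two paths together lead from $a$ to $b$ and visit only vertices of $V_a\cup V_b$.
Therefore some edge of $G$ joins $V_a$ to $V_b$.
Contracting each $V_c$ to a vertex gives a minor on $T$ in which every isolated pair is an edge.
\hfill $\Box$

\begin{lemma} \label{lem-count}
If $\mathcal{X}$ is a $(\delta,0)$-sparse family on $n$ points and $\pi$ is uniformly random, then $\mathbb{E}[|\varPhi_1(\pi,\mathcal{X})|]\le 2\delta n\ln n$.
\end{lemma}
\textit{Proof.}
Fix positions $i<j$, and condition on the unordered set $T=\{a_1,\dots,a_i,a_j\}$.
By definition, $\{a_i,a_j\}$ is a 1-candidate pair iff it is isolated in $T$.
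Under the condition, all ways of placing the $i+1$ points of $T$ in positions $1,\dots,i,j$ are equally likely.
Hence $\{a_i,a_j\}$ is a uniformly random pair of $T$, and it is isolated with probability at most
\begin{equation*}
\frac{\delta(i+1)}{\binom{i+1}{2}}=\frac{2\delta}{i}.
\end{equation*}
This bound does not depend on $T$, so it holds unconditionally.
Summing over the positions gives
\begin{equation*}
\mathbb{E}[|\varPhi_1(\pi,\mathcal{X})|]\le 2\delta\sum_{i=1}^{n}\frac{n-i}{i}=2\delta n\sum_{i=2}^{n}\frac1i\le 2\delta n\ln n,
\end{equation*}
as claimed.
\hfill $\Box$
\medskip

\noindent
By Lemmas~\ref{lem-stretch}--\ref{lem-count}, every $(\delta,0)$-sparse host has a two-hop 2-spanner with at most $2\delta n\ln n$ edges.
The family $\mathcal{M}$ and the candidate pairs can be computed from their definitions in polynomial time.
By Markov's inequality, a random ordering gives at most twice the stated number of edges with probability at least $1/2$, so two trials suffice in expectation.

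Next, let $S$ lie on a terrain or in a polygonal domain.
We use the standard reduction to planar graphs (see, e.g., \cite{BKKLLPT}).
Choose a shortest path for each pair of points of $S$.
These paths are polygonal, so their union is a finite planar graph once we place vertices at the points of $S$, at bends, at isolated intersections, and at the ends of overlaps.
Give each edge its Euclidean length.
Every path in this graph is a path in the domain, and the chosen paths belong to the graph.
Thus the distances between points of $S$ are unchanged.

Finally, suppose the points have weights $w(a)\ge0$, and the distance between distinct points is $w(a)+d(a,b)+w(b)$.
For each $a$ with $w(a)>0$, attach a pendant edge of length $w(a)$ at $a$ and move the terminal to its free end.
This realizes the weighted distances, and preserves planarity, genus, and the absence of a $K_h$ minor for $h\ge3$.
We have proved our main result.

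\begin{theorem} \label{thm-main}
Let $S$ be a set of $n$ points, possibly with additive weights. \\
$\bullet$ If $S$ lies on a polyhedral terrain, in a polygonal domain, or in a planar host, then it has a two-hop $2$-spanner with at most $6n\ln n$ edges. \\
$\bullet$ If $S$ lies in a host with no $K_h$ minor, then it has a two-hop $2$-spanner with $O(h\sqrt{\log h}\cdot n\log n)$ edges. \\
Given the host, a spanner within twice these bounds can be found in expected polynomial time.
\end{theorem}

\section{Vertex faults and higher genus} \label{sec-fault}
We now allow $k-1$ vertex faults and hosts of Euler genus $g$.
The same construction turns out to be optimal in all three parameters $n$, $k$ and $g$.

\subsection{Upper bound}
Lemmas~\ref{lem-stretch} and~\ref{lem-minor} already cover this setting.
The count extends by one additional sampling step, given in Appendix~\ref{appx-count}.

\begin{lemma} \label{lem-countk}
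If $\mathcal{X}$ is a $(\delta,\gamma)$-sparse family on $n$ points, $1\le k\le n/2$, and $\pi$ is uniformly random, then
\begin{equation*}
\mathbb{E}[|\varPhi_k(\pi,\mathcal{X})|]=O\bigl(kn\,(\delta\log(n/k)+\sqrt\gamma)\bigr).
\end{equation*}
\end{lemma}

\subsection{Lower bounds}
Our lower bounds share one counting argument.

\begin{lemma} \label{lem-force}
Let $A$ and $B$ be disjoint sets of $s\ge k$ vertices each in a graph.
Suppose every non-adjacent pair $(a,b)\in A\times B$ has at least $k$ common neighbors in $A\cup B$.
Then at least $ks/4$ edges join $A$ to $B$.
\end{lemma}
\textit{Proof.}
Let $\deg(\cdot)$ count only edges between $A$ and $B$.
A common neighbor of $a$ and $b$ contributes to $\deg(a)$ if it lies in $B$, and to $\deg(b)$ if it lies in $A$.
So non-adjacent pairs satisfy $\deg(a)+\deg(b)\ge k$.
If $\deg(a)\ge k/2$ for all $a\in A$, we are done.
Otherwise some $a$ has $\deg(a)<k/2\le s/2$.
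More than $s/2$ vertices $b\in B$ are then non-adjacent to $a$, and each has $\deg(b)>k/2$.
\hfill $\Box$
\medskip

\noindent
Call a pair $(A,B)$ of disjoint terminal sets \textit{$t$-tight} if, for all $a\in A$ and $b\in B$, every path from $a$ to $b$ of length at most $t\cdot d(a,b)$ in the complete graph on $S$ has at most two edges and stays in $A\cup B$.
In a $(k-1)$-fault-tolerant $t$-spanner, non-adjacent $a\in A$ and $b\in B$ must then have $k$ common neighbors in $A\cup B$, since otherwise all of these could fail.
Hence Lemma~\ref{lem-force} applies to $t$-tight pairs with $|A|=|B|\ge k$.

The next lemma extends the $\Omega(n\log n)$ bound of \cite{BKKLLPT}, which is the case $k=1$, $\varepsilon=0$.
We read $1/0$ as $\infty$.

\begin{lemma} \label{lem-tree}
Let $1\le k\le n/2$, $0\le\varepsilon\le1/3$, and $L=\min\{\lfloor\log_2(n/k)\rfloor,\lfloor1/(3\varepsilon)\rfloor\}$.
There is a tree with $n$ terminals for which every $(k-1)$-fault-tolerant $(2+\varepsilon)$-spanner has at least $knL/16$ edges.
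The same holds for some $n$ points in a simple polygon, and for some $n$ points on a terrain.
\end{lemma}
\textit{Proof.}
Take a complete binary tree of height $L\ge1$ with unit edges.
Attach $m=\lfloor n/2^L\rfloor\ge k$ terminals to each leaf by edges of length $4L$.
Note that $m2^L\ge n/2$.
Attach any remaining terminals to the root by edges of length $100L$.

Consider a node of height $j\in\{1,\dots,L\}$ in the binary tree, and let $A,B$ be the terminal sets below its two children.
For $a\in A$ and $b\in B$ we have $d(a,b)=8L+2j\le10L$, so
\begin{equation*}
(2+\varepsilon)\,d(a,b)\le 2d(a,b)+10/3.
\end{equation*}
Any two terminals are at distance at least $8L$.
A path with three or more edges therefore has length at least $24L\ge2d(a,b)+4$.
A terminal outside $A\cup B$ is at distance at least $d(a,b)+2$ from both $a$ and $b$, so a path through it also has length at least $2d(a,b)+4$.
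Thus $(A,B)$ is $(2+\varepsilon)$-tight.

By Lemma~\ref{lem-force}, the node accounts for at least $km2^{j-1}/4$ edges, and different nodes account for different edges.
There are $2^{L-j}$ nodes of height $j$.
So each of the $L$ heights contributes at least $km2^L/8\ge kn/16$ edges.

Tightness follows from finitely many strict inequalities, so it survives a small enough change of the distances.
Appendix~\ref{appx-realize} shows that polygons and terrains approximate the tree distances arbitrarily well.
\hfill $\Box$

\begin{lemma} \label{lem-genus}
For $4\le g\le(n/k)^2$, there is a host of Euler genus at most $g$ with $n$ terminals for which every $(k-1)$-fault-tolerant $2$-spanner has $\Omega(kn\sqrt g)$ edges.
\end{lemma}
\textit{Proof.}
Let $p=\lfloor\sqrt g/2\rfloor$ and take $K_{p,p}$ with unit edges.
One handle per edge suffices to embed it, so its Euler genus is at most $2p^2\le g$.
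Attach $m=\lfloor n/(2p)\rfloor\ge k$ terminals to each vertex by edges of length 2.
Attach any remaining terminals anywhere by edges of length 100.

Let $uv$ be an edge of $K_{p,p}$, and let $A,B$ be the sets of $m$ terminals attached to $u,v$ by the short edges.
The distance between $a\in A$ and $b\in B$ is 5.
A path with three or more edges has length at least 12.
A path through a terminal outside $A\cup B$ has length at least $5+6=11$, because $K_{p,p}$ has no triangle.
So $(A,B)$ is 2-tight.
Summing Lemma~\ref{lem-force} over the $p^2$ edges $uv$ gives at least $p^2km/4\ge knp/16$ edges.
\hfill $\Box$

\subsection{Combining the bounds}
We apply Lemmas~\ref{lem-stretch}, \ref{lem-minor} and~\ref{lem-countk} with $(\delta,\gamma)=(3,3g)$.
For the lower bound we use whichever of Lemmas~\ref{lem-tree} and~\ref{lem-genus} gives more edges.

\begin{theorem} \label{thm-tight}
Let $1\le k\le n/2$ and $0\le g\le(n/k)^2$. \\
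$\bullet$ Every host of Euler genus at most $g$ with $n$ terminals has a $(k-1)$-fault-tolerant two-hop $2$-spanner with $O(kn(\log(n/k)+\sqrt g))$ edges. \\
$\bullet$ For some such host, every $(k-1)$-fault-tolerant $2$-spanner has $\Omega(kn(\log(n/k)+\sqrt g))$ edges, with no restriction on the number of hops. \\
For terrains and polygonal domains the tight bound is $\Theta(kn\log(n/k))$.
\end{theorem}

\section{Tree covers} \label{sec-cover}
A \textit{non-Steiner tree cover} of stretch $t$ is a collection of trees on $S$, with edge lengths given by $d$, such that each pair $a,b$ has distance at most $t\cdot d(a,b)$ in one of the trees \cite{BKKLLPT}.
Splitting our spanner into forests is not enough, since the two edges of a path must lie in the same forest.
We instead find the forests one at a time, and bias each ordering towards the terminals that still have many pairs to serve.

\begin{lemma} \label{lem-forest}
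Let $G$ be $(\delta,0)$-sparse, and let $\lambda=3+6(\delta+1)\ln(3n)$.
For every nonempty set $U$ of terminal pairs, some forest on $S$ achieves stretch $2$ for at least $|U|/\lambda$ pairs of $U$.
\end{lemma}
\textit{Proof.}
We proceed in three steps.
\smallskip

\textbf{[Step 1]}
Let $u_a$ be the number of pairs of $U$ that contain $a$.
Replace each terminal $a$ by $\mu_a=1+\lfloor nu_a/|U|\rfloor$ copies.
There are at most $3n$ copies in total, and $u_a\le\mu_a|U|/n$.
Form a family $\mathcal{M}'$ by replacing each ball of $\mathcal{M}$ with the set of all copies of its members.

We claim that $\mathcal{M}'$ is $(\delta+1,0)$-sparse.
Let $T'$ be a set of copies and $T$ the set of their originals.
If an isolated pair of $T'$ consists of two copies of one terminal, then these are its only copies in $T'$.
There are at most $|T'|/2$ such pairs.
Any other isolated pair consists of the sole copies in $T'$ of two terminals that form an isolated pair of $T$.
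By Lemma~\ref{lem-minor} there are at most $\delta|T|$ of those, which proves the claim.
\smallskip

\textbf{[Step 2]}
By Lemma~\ref{lem-count}, some ordering of the copies has at most $6(\delta+1)n\ln(3n)$ 1-candidate pairs.
Fix it, and order the terminals by their first copies.
Let $z_{ab}$ be the first terminal of $M_{ab}$, and set $Z(a)=\{a\}\cup\{z_{ab}:b\ne a\}$.

Let $z\in Z(a)\setminus\{a\}$.
By Lemma~\ref{lem-star}, the first copy of $z$ forms a candidate pair with every copy of $a$, and it is the earlier element of that pair.
Hence no pair is counted twice, and $\sum_a\mu_a(|Z(a)|-1)\le6(\delta+1)n\ln(3n)$.
It follows that
\begin{equation} \label{eq-lists}
\sum_{\{a,b\}\in U}\bigl(|Z(a)|+|Z(b)|\bigr)=\sum_a u_a|Z(a)|\le\frac{|U|}{n}\sum_a\mu_a|Z(a)|\le\lambda|U|.
\end{equation}

\textbf{[Step 3]}
Take a new uniformly random ordering $\sigma$ of $S$, and let $q(a)$ be the first element of $Z(a)$ in $\sigma$.
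Join $a$ to $q(a)$ whenever $q(a)\ne a$.
Each terminal has at most one edge to a terminal that is earlier in $\sigma$, so these edges form a forest.

For $\{a,b\}\in U$, the terminal $z_{ab}$ lies in $Z(a)\cap Z(b)$.
It is the first element of $Z(a)\cup Z(b)$ in $\sigma$ with probability at least $1/(|Z(a)|+|Z(b)|)$.
In that case $q(a)=q(b)=z_{ab}$, and the forest contains the path used in Lemma~\ref{lem-stretch}.
By (\ref{eq-lists}) and the convexity of $1/x$, the expected number of pairs served in this way is at least $|U|/\lambda$.
\hfill $\Box$
\medskip

\noindent
We start with all pairs and apply the lemma repeatedly to the pairs not yet served.
After $\lceil2\lambda\ln n\rceil$ rounds, at most $\binom n2e^{-2\ln n}<1$ pairs remain.
Each forest is then extended arbitrarily to a tree on $S$.

\begin{theorem} \label{thm-cover}
Any $n$ points in a planar domain have a non-Steiner tree cover of stretch $2$ with $O(\log^2n)$ trees.
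In a host with no $K_h$ minor, $O(h\sqrt{\log h}\cdot\log^2n)$ trees suffice.
\end{theorem}

\section{Increasing-chord graphs} \label{sec-chord}
We now consider $S\subseteq\mathbb{R}^2$ with straight edges.
A polygonal path has \textit{increasing chords} if $|pr|\ge\max\{|pq|,|qr|\}$ for any three points $p,q,r$ in this order on it, not necessarily vertices.
Equivalently, it is self-approaching in both directions.
It is \textit{angle-monotone of width $90^\circ$} if any two of its edge vectors have a nonnegative inner product.
The second property implies the first.
Indeed, $q-p$ and $r-q$ are nonnegative combinations of edge vectors, so $|pr|^2\ge|pq|^2+|qr|^2$.
A graph has one of these properties if every pair of vertices is joined by such a path.

In the plane, the midpoint ball of $a$ and $b$ is the disk with diameter $ab$.
Let $\mathcal{D}$ be the family of all intersections of $S$ with closed disks.

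\begin{lemma} \label{lem-disks}
The family $\mathcal{D}$ is $(3,0)$-sparse.
For every $\pi$, any two points $a,b\in S$ are joined in $\varPhi_1(\pi,\mathcal{D})$ by an angle-monotone path of width $90^\circ$ with at most two edges and length at most $\sqrt2\,|ab|$.
\end{lemma}
\textit{Proof.}
Suppose a disk with center $x$ meets $T$ in exactly $\{a,b\}$.
As in Lemma~\ref{lem-minor}, every point of the segments $ax$ and $xb$ is strictly closer to $\{a,b\}$ than to the rest of $T$.
By continuity, one such point is equidistant from $a$ and $b$.
Hence the Voronoi cells of $a$ and $b$ share an edge, and $ab$ belongs to the Delaunay graph of $T$.
This graph is planar, which proves the first claim.

For the second claim, let $z$ be the first point in the disk with diameter $ab$.
By Lemma~\ref{lem-star}, either $ab$ is an edge, or both $az$ and $zb$ are.
Since $z$ lies in the disk, $\langle z-a,b-z\rangle\ge0$.
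So the path is angle-monotone of width $90^\circ$.
Moreover $|az|^2+|zb|^2\le|ab|^2$, which gives $|az|+|zb|\le\sqrt2\,|ab|$.
\hfill $\Box$
\medskip

\noindent
By Lemma~\ref{lem-count}, some ordering gives at most $6n\ln n$ edges.
For paths of two edges this is optimal, by the usual argument on a line.
An increasing-chord path in a collinear set stays between its endpoints.
Take $2^L$ consecutive points with $L=\lfloor\log_2n\rfloor$, and halve this block recursively.
Lemma~\ref{lem-force} with $k=1$ applies to the two halves of every block, and yields at least $L2^L/8$ edges in total.

\begin{theorem} \label{thm-chord}
Let $S$ be a set of $n$ points in $\mathbb{R}^2$. \\
$\bullet$ There is an angle-monotone graph of width $90^\circ$ on $S$, and hence an increasing-chord graph, with at most $6n\ln n$ edges.
The paths have at most two edges and stretch at most $\sqrt2$. \\
$\bullet$ For some $S$, every graph with increasing-chord paths of at most two edges between all pairs has $\Omega(n\log n)$ edges.
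\end{theorem}

\subsection{Construction time}
We show that a graph with the same paths and $O(n\log n)$ edges can be built in $O(n\log n)$ expected time.
In this subsection only, assume that no three points are collinear and no four are cocircular.
Lift each point $a$ to $\hat a=(a,|a|^2)\in\mathbb{R}^3$, and let $K_i$ be the convex hull of $\hat a_1,\dots,\hat a_i$.
The randomized incremental algorithm of Clarkson and Shor \cite{CS} computes $K_4,\dots,K_n$ in $O(n\log n)$ expected time.
Within this time it lists, for each facet that it creates, all the later points that see the facet.
We join $a_1,\dots,a_4$ to all points.
For $i\ge5$, we join $a_i$ to every point listed for a facet created at step $i$.

The output contains $\varPhi_1(\pi,\mathcal{D})$.
Indeed, let $\{a_i,a_j\}$ be a candidate pair with $5\le i<j$.
After a slight enlargement, its disk lifts to a halfspace that contains $\hat a_i$ and $\hat a_j$ in its interior and none of $\hat a_1,\dots,\hat a_{i-1}$.
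All edges of $K_i$ at $\hat a_i$ leave this halfspace.
So within the halfspace, $K_i$ coincides with its tangent cone at $\hat a_i$.
The paraboloid is strictly convex, so $\hat a_j\notin K_i$, and hence $\hat a_j$ is outside the cone.
It therefore sees a facet incident to $\hat a_i$, and all such facets are created at step $i$.

The size of the output is bounded by the running time.
Restarting whenever the time exceeds twice its expected bound makes the size $O(n\log n)$ with certainty.

\section{Conclusion and future work} \label{sec-conclusion}
We showed that the optimal size of a 2-spanner for $n$ points in a planar domain is $\Theta(n\log n)$.
Together with \cite{AAHZ,BKKLLPT}, this determines the dependence on $n$ for every fixed stretch: it is $\Theta(n^2)$ below 2, $\Theta(n\log n)$ at 2, and $\Theta(n)$ above 2.
The spanner is the set of candidate pairs of the midpoint balls, and the same set of ideas gave the other bounds in Table~\ref{tab-results}.

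Several questions remain.
First, Lemma~\ref{lem-tree} shows that stretch $2+\varepsilon$ needs $\Omega(n\min\{1/\varepsilon,\log n\})$ edges, and Theorem~\ref{thm-main} matches this only for $\varepsilon=O(1/\log n)$.
Do $O(n/\varepsilon)$ edges always suffice?
Second, can the tree cover be reduced to $O(\log n)$ trees?
Third, our algorithm for general hosts is polynomial but not near-linear.
Finally, does every point set in $\mathbb{R}^2$ have an increasing-chord graph of linear size?

\newpage
\noindent
{\LARGE \textbf{Appendix}}
\appendix

\section{Missing proofs} \label{appx}

\subsection{Proof of Lemma~\ref{lem-countk}} \label{appx-count}
Call a pair of $T\subseteq S$ \textit{shallow in $T$} if some range contains it and at most $k-1$ other points of $T$.
\smallskip

\textbf{[Step 1]}
We bound the number $N(T)$ of shallow pairs by the method of \cite{CS}.
Form $R\subseteq T$ by keeping each point independently with probability $1/k$.
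A shallow pair is isolated in $R$ if both of its points are kept and the other points of $T$ in its range are not.
This has probability at least $k^{-2}(1-1/k)^{k-1}\ge1/(ek^2)$, where $0^0=1$.
The expected number of pairs isolated in $R$ is at most $\delta|T|/k+\gamma$.
Hence
\begin{equation*}
N(T)\le e\,(\delta k|T|+\gamma k^2).
\end{equation*}

\textbf{[Step 2]}
Fix $i<j$ and condition on $T=\{a_1,\dots,a_i,a_j\}$.
The pair $\{a_i,a_j\}$ is a $k$-candidate pair iff it is shallow in $T$, and it is a uniformly random pair of $T$.
So it is a $k$-candidate pair with probability at most
\begin{equation*}
\min\left\{1,\frac{e(\delta k(i+1)+\gamma k^2)}{\binom{i+1}{2}}\right\}
\le\min\left\{1,\frac{2e\delta k}{i}\right\}+\min\left\{1,\frac{2e\gamma k^2}{i^2}\right\}.
\end{equation*}

\textbf{[Step 3]}
We sum the right-hand side over $i=1,\dots,n$.
The first term contributes at most $k+2e\delta k\ln(n/k)$.
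With $c=k\sqrt{2e\gamma}$, the second contributes at most $\int_0^\infty\min\{1,c^2/x^2\}\,\mathrm{d}x=2c$.
There are fewer than $n$ choices of $j$ for each $i$, and $\ln(n/k)\ge\ln2$.
The lemma follows.
\hfill $\Box$

\subsection{Polygons and terrains in Lemma~\ref{lem-tree}} \label{appx-realize}
Draw the tree in the plane with straight non-crossing edges, at a scale so small that every edge is shorter than its prescribed length.
Around the midpoint of each edge choose a small disk, so that the disks are disjoint and each meets only its own edge.
Inside the disk, replace the edge by a simple zigzag that brings it to the prescribed length.
Call the resulting polygonal tree $\varGamma$.

For small $\tau>0$, the Minkowski sum $P_\tau=\varGamma\oplus[-\tau,\tau]^2$ is a simple polygon.
It contains $\varGamma$, so its geodesic distances between terminals are at most the tree distances.
Conversely, fix two terminals and a sequence $\tau\to0$.
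The shortest paths between them in $P_\tau$ have bounded length.
By the Arzel\`a--Ascoli theorem, a subsequence converges to a curve in $\varGamma$ joining the two terminals.
Length is lower semicontinuous, so the geodesic distances converge to the tree distance.

For the terrain, let $D$ exceed the diameter of the tree.
Take a continuous piecewise linear height function that equals 0 on $P_\tau$ and $D$ outside $P_{2\tau}$.
A shortest path between terminals is no longer than their tree distance, so it never reaches height $D$.
Its projection therefore stays in $P_{2\tau}$, and its length is at least the geodesic distance in $P_{2\tau}$.
Hence the terrain distances also converge to the tree distances.
\hfill $\Box$

\end{document}
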